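\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\crit}{crit}

\title{Solving edge length dynamics on the Bruhat-Tits tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the theory of fluctuating edge lengths that Gubser et al.\ proposed as the gravitational sector of $p$-adic AdS/CFT. Its Einstein-Hilbert action is equivalent to the action $\sum[1-\sech(\sigma_x-\sigma_y)]$ of a scalar on vertices. This gives the general solution of the discrete Einstein equations on any tree, a sharp existence result for the Dirichlet problem at infinity, and a hidden symmetry that inverts the boundary metric. With a suitable local, scale-invariant measure, the equivalence holds in the path integral. For every value of Newton's constant we then construct a boundary conformal field theory with discrete spectrum and no relevant operators. The operator $T$ dual to the edge lengths has exactly the dimension of the boundary. Its correlators are finite-dimensional integrals, and all the odd ones vanish. At weak coupling we prove that the Dirichlet path integral converges to this theory, and we find in closed form the leading connected four-point function and the leading anomalous dimension of every power of $T$.
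\end{abstract}

\tableofcontents

\section{Introduction}

In $p$-adic AdS/CFT \cite{GKPSW,HMSS}, the bulk is a tree $T_q$ of coordination number $q+1$, where $q=p^n$, and the boundary has dimension $n$. Gubser, Heydeman, Jepsen, Marcolli, Parikh, Saberi, Stoica and Trundy \cite{Edge} made this geometry dynamical. They gave each edge a length $a_{xy}$ and built an Einstein-Hilbert action from the Ricci curvature of \cite{Ollivier,LLY}. Expanding to cubic order, they obtained the tree-level two-point function of the dual operator $T$, and they found that $\langle TTT\rangle$ vanishes through a cancellation among three vertices. They also exhibited a family of non-constant solutions for odd $q$.

The closest later work is that of Huang, Stoica, Xia and Zhong \cite{HSXZ}. They proved that constant boundary data admit only the constant solution, gave further special solutions, and bounded the action; see also \cite{BHLY}. A graph Einstein equation was derived perturbatively from tensor networks in \cite{CLH}. A different gravitational action is proposed in \cite{Qu}, and path integrals for another notion of curvature, on certain finite trees, are studied in \cite{Majid}. For the theory of \cite{Edge} we know of no general solution, no calculation beyond three points, and no result at finite Newton constant $G$.

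We will obtain all three by showing that the curvature action is equivalent to
\begin{equation}\label{Dual}
S=\sum_{\langle xy\rangle}V(\sigma_x-\sigma_y),\qquad V(s)=1-\sech s,
\end{equation}
where $e^{\sigma_x}$ is a weighted mean of the lengths at the vertex $x$. Write $\lambda$ for the boundary value of $\log a$. Our results, valid for all $q=p^n$, are as follows.
\begin{enumerate}
\item On any tree, all solutions of the Einstein equations are given explicitly in terms of conserved currents. On $T_q$, every continuous $\lambda$ whose oscillation is at most an explicit constant $\omega_q$ has a unique filling on the branch containing the constant solutions. The constant is optimal.
\item For the measure \eqref{Measure} and every $G>0$, there is a boundary state for which the partition function $Z[\lambda]$ is independent of the cutoff. It defines a $p$-adic conformal field theory with a convergent operator product expansion and dimensions
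\[
0=\Delta_0<\Delta_1=n\le\Delta_2\le\cdots\to\infty .
\]
The operator $T$ has dimension $n$. Its $N$-point function is given by \eqref{Npoint} and vanishes for every odd $N$.
\item For small $G$, the path integral with lengths fixed on a cutoff sphere converges to $Z[\lambda]$, after normalization. Its connected correlators have asymptotic expansions in $G$ whose leading terms come from the classical action.
\item The leading connected four-point function is \eqref{Four}, and for each fixed $k$
\begin{equation}\label{Anomalous}
\Delta_k=kn-\frac{5G}{4\log p}\,\frac{(q-1)^2}{q^2+q+1}\,k(k-1)+O(G^2).
\end{equation}
\end{enumerate}
In particular, the vanishing of $\langle TTT\rangle$ comes from the symmetry $\sigma\to-\sigma$ of \eqref{Dual}.

Several of our tools are borrowed. The passage to \eqref{Dual} is a Hubbard-Stratonovich transformation. The boundary state is a boundary law in the sense of Zachary \cite{Zachary}, and such laws were constructed for discrete gradient models at low temperature in \cite{HK,AHKM}. The relation between Markov chains or recursion fixed points on a tree and conformal correlators appears in \cite{HSSS,HLM,OT}. That a Goldstone mode in AdS gives a marginal boundary operator is familiar from the real case \cite{CPK}.

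Section~\ref{BACKGROUND} fixes notation. Section~\ref{DUAL} derives \eqref{Dual}, first classically and then in the path integral. Section~\ref{CORRELATORS} treats correlators at arbitrary $G$. We solve the classical equations in section~\ref{SOLUTIONS} and apply the solution to weak coupling in section~\ref{WEAK}. Section~\ref{CONCLUSIONS} discusses what remains open. Two appendices contain the analytic estimates.

\section{Mathematical background}\label{BACKGROUND}

\subsection{The tree and its boundary}

The boundary of $T_q$ is $\mathbb P^1(\mathbb Q_q)$, where $\mathbb Q_q$ is the unramified extension of $\mathbb Q_p$ of degree $n$. A vertex $x$ corresponds to a ball in $\mathbb Q_q$, with some center $z_x$, radius $\varrho_x$ and Haar volume $\varrho_x^n$. The massless bulk-to-boundary propagator \cite{GKPSW} is proportional to
\begin{equation}
P(x,z)=\frac{\varrho_x^n}{\max\{\varrho_x,|z-z_x|\}^{2n}} .
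\end{equation}
It is multiplied by $q$ each time $x$ steps toward $z$. It obeys $P(x,z_1)P(x,z_2)=|z_{12}|^{-2n}$ when $x$ lies on the path from $z_1$ to $z_2$, and $P(gx,gz)=|g'(z)|^{-n}P(x,z)$ for $g\in{\rm PGL}(2,\mathbb Q_q)$. We write $\zeta(s)=(1-p^{-s})^{-1}$.

For a directed edge $e$, let $B_e$ be the set of boundary points beyond it. For a finite subtree $\Sigma$, let $\out\Sigma$ be the set of edges leaving $\Sigma$, and let $x(e)\in\Sigma$ be the starting point of $e\in\out\Sigma$. The corresponding sets $B_e$ partition the boundary. A locally constant function $\lambda$ takes a single value $\lambda_e$ on each of them once $\Sigma$ is large enough. We say that $\Sigma$ \emph{separates} $z_1,\dots,z_N$ if these points lie in distinct sets $B_{e_1},\dots,B_{e_N}$, and we then put $x_i=x(e_i)$.

\subsection{The curvature action}

Put $J_{xy}=a_{xy}^{-2}$, $c_x=\sum_{y\sim x}a_{xy}^{-1}$ and $d_x=\sum_{y\sim x}a_{xy}^{-2}$. The curvature of an edge of a tree, as computed in \cite{Edge}, is
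\begin{equation}
\kappa_{xy}=\kappa_{x\to y}+\kappa_{y\to x},\qquad
\kappa_{x\to y}=\frac1{a_{xy}d_x}\Big(\frac2{a_{xy}}-c_x\Big).
\end{equation}
Note that $\sum_{y\sim x}\kappa_{x\to y}=2-c_x^2/d_x$. Up to an additive constant, the action of \cite{Edge}, including its boundary term, is therefore
\begin{equation}\label{Action}
S_\Sigma=\sum_{x\in\Sigma}L_x,\qquad L_x=\deg x-\frac{c_x^2}{d_x},
\end{equation}
with the lengths on $\out\Sigma$ held fixed. Its variation gives the discrete Einstein equations
\begin{equation}\label{Einstein}
\frac1{a_{xy}}\Big(\frac{c_x^2}{d_x^2}+\frac{c_y^2}{d_y^2}\Big)-\frac{c_x}{d_x}-\frac{c_y}{d_y}=0 .
\end{equation}

\section{A dual description of edge lengths}\label{DUAL}

\subsection{A variational principle on vertices}\label{CLASSICAL}

The argument of this subsection applies to \eqref{Action} on any locally finite graph. Completing a square gives
\begin{equation}\label{Square}
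\sum_{y\sim x}\Big(1-\frac{u_x}{a_{xy}}\Big)^2=L_x+d_x\Big(u_x-\frac{c_x}{d_x}\Big)^2 .
\end{equation}
So we may treat $u_x=e^{\sigma_x}$ as an independent field, with action
\begin{equation}\label{Parent}
S[a,u]=\sum_{\langle xy\rangle}\bigg[\Big(1-\frac{u_x}{a_{xy}}\Big)^2+\Big(1-\frac{u_y}{a_{xy}}\Big)^2\bigg].
\end{equation}
This is quadratic in each $u_x$, and also in each $1/a_{xy}$. The two sets of equations of motion are
\begin{equation}\label{Map}
u_x=\frac{c_x}{d_x},\qquad a_{xy}=\frac{u_x^2+u_y^2}{u_x+u_y}.
\end{equation}
Eliminating $u$ returns \eqref{Einstein}. If we eliminate $a$ instead, the bracket in \eqref{Parent} becomes
\[
\frac{(u_x-u_y)^2}{u_x^2+u_y^2}=V(\sigma_x-\sigma_y).
\]
Moreover, the first equation in \eqref{Map} says $\sum_{y\sim x}\frac{u_x}{a_{xy}}\big(\frac{u_x}{a_{xy}}-1\big)=0$, and by the second equation the summand is
\[
\frac{u_xu_y(u_x^2-u_y^2)}{(u_x^2+u_y^2)^2}=\tfrac12V'(\sigma_x-\sigma_y).
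\]
Thus \eqref{Map} is a bijection between the solutions of \eqref{Einstein} and those of
\begin{equation}\label{Kirchhoff}
\sum_{y\sim x}I_{xy}=0,\qquad
I_{xy}=V'(\sigma_x-\sigma_y)=\frac{\sinh(\sigma_x-\sigma_y)}{\cosh^2(\sigma_x-\sigma_y)} .
\end{equation}
The total actions agree on shell, since both are rearrangements of the non-negative sum \eqref{Parent}. By \eqref{Map}, $u_x$ is a weighted mean of the adjacent lengths and $a_{xy}$ is a weighted mean of $u_x$ and $u_y$. Hence $\sigma$ and $\log a$ have the same boundary values.

Rescaling all lengths shifts $\sigma$. There is a second symmetry, $\sigma\to-\sigma$, which in the original variables acts on solutions by
\begin{equation}
a_{xy}\longmapsto\frac{d_xd_y}{c_xc_y}\,a_{xy}.
\end{equation}
It preserves the total action and inverts the boundary lengths.

\subsection{The path integral}

We now specialize to $T_q$. Since $0\le L_x\le q$, the integral of $e^{-S_\Sigma/G}$ against $\prod da_e/a_e$ diverges, and a measure factor is needed. We choose
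\begin{equation}\label{Measure}
\begin{gathered}
Z^D_\Sigma[\lambda]=\int\prod_{e\in\Sigma}\frac{da_e}{a_e}\prod_{x\in\Sigma}m_x\,e^{-L_x/G},\\
m_x=\frac12\erfc\Big(-\frac{c_x}{\sqrt{Gd_x}}\Big)\prod_{y\sim x}\Big(\frac{J_{xy}}{d_x}\Big)^{\nu/2},\qquad \nu=\frac1{q+1},
\end{gathered}
\end{equation}
with the Dirichlet condition $\log a_e=\lambda_e$ on $\out\Sigma$. The measure is local and invariant under rescalings and tree automorphisms. The ratios $J_{xy}/d_x$ are the hopping probabilities used to define the curvature. Because $c_x^2\ge d_x$, the factor $\frac12\erfc$ differs from $1$ by at most $\frac12e^{-1/G}$, so it does not enter the Feynman rules.

Integrating the exponential of \eqref{Square} over $u_x>0$ gives the exact identity
\begin{equation}
m_xe^{-L_x/G}=\frac1{\sqrt{\pi G}}\int d\sigma_x\prod_{y\sim x}h(\sigma_x-\log a_{xy}),\qquad
h(s)=e^{\nu s-(1-e^s)^2/G}.
\end{equation}
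The integrals over different edges now factorize. Each one produces the kernel
\begin{equation}\label{Qdef}
Q(\sigma-\sigma')=\int d\tau\,h(\sigma-\tau)h(\sigma'-\tau).
\end{equation}
Up to a constant factor, therefore, $Z^D_\Sigma[\lambda]=Z_\Sigma[\lambda;h]$, where
\begin{equation}\label{Zphi}
Z_\Sigma[\lambda;\phi]=\int\prod_{x\in\Sigma}d\sigma_x\prod_{\langle xy\rangle\in\Sigma}Q(\sigma_x-\sigma_y)\prod_{e\in\out\Sigma}\phi(\sigma_{x(e)}-\lambda_e).
\end{equation}

To evaluate $Q$, set $\sigma=-\sigma'=s/2$ in \eqref{Qdef} and substitute $w=e^{-\tau}\sqrt{2\cosh s}$. With $\rho=\sqrt{1+\sech s}$, we find
\begin{equation}\label{Qform}
\begin{aligned}
Q(s)&=(2\cosh s)^{-\nu}\int_0^\infty dw\,w^{2\nu-1}e^{-(w^2-2\rho w+2)/G}\\
&=e^{-V(s)/G}\,(2\cosh s)^{-\nu}\int_0^\infty dw\,w^{2\nu-1}e^{-(w-\rho)^2/G}.
\end{aligned}
\end{equation}
The first line shows that $Q$ is positive, smooth, even and decreasing in $|s|$. It also shows that $Q$ lies between two positive multiples of $e^{-\nu|s|}$, and that each derivative of $Q$ is bounded by a multiple of $Q$.

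\subsection{The vacuum}

Adding a vertex to $\Sigma$ replaces one factor $\phi$ in \eqref{Zphi} by the convolution $Q*\phi^q$. We therefore seek a positive solution of
\begin{equation}\label{Fixed}
\psi=Q*\psi^q .
\end{equation}
Put $r=(q+1)/q$ and consider
\begin{equation}\label{Max}
\Lambda=\sup_{\|f\|_r=1}\int f\,(Q*f).
\end{equation}
Appendix~\ref{EXIST} shows that the supremum is attained by an even $f\ge0$ which is non-increasing in $|\sigma|$. The Euler-Lagrange equation is $Q*f=\Lambda f^{1/q}$, so $\psi=\Lambda^{-1/(q-1)}f^{1/q}$ solves \eqref{Fixed}. We call any $\psi$ obtained in this way a \emph{vacuum}. By \eqref{Fixed} it is positive and smooth, and each of its derivatives is bounded by a multiple of $\psi$. By appendix~\ref{EXIST} it decays like $e^{-\nu|\sigma|}$.

For locally constant $\lambda$, define
\begin{equation}
Z[\lambda]=Z_\Sigma[\lambda;\psi].
\end{equation}
This is finite, and it is the same for every $\Sigma$ large enough to resolve $\lambda$. It is still a path integral over edge lengths. Indeed, by \eqref{Qdef} and \eqref{Fixed}, it results from averaging \eqref{Measure} over each outgoing log-length $\tau$ with the positive weight $\int d\sigma\,h(\sigma+\lambda_e-\tau)\psi(\sigma)^q$. This weight is the wave function of the discarded half-tree. Shifting or reflecting all the $\sigma_x$ gives
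\begin{equation}\label{Symmetry}
Z[\lambda+{\rm const}]=Z[\lambda]=Z[-\lambda].
\end{equation}

\section{Correlators}\label{CORRELATORS}

Throughout this section $G>0$ is arbitrary and $\psi$ is any vacuum.

\subsection{Propagation along an edge}

At $\lambda=0$, the normalized integrands of $Z$ for different $\Sigma$ are consistent with one another. They define a Markov chain on $T_q$ which is invariant under all automorphisms. We denote its expectation by $\mathbb E$. Its one-site law $\mu$ and transition operator $M$ are
\begin{equation}
d\mu=\frac{\psi^{q+1}d\sigma}{\int\psi^{q+1}},\qquad M\varphi=\frac{Q*(\psi^q\varphi)}{\psi}.
\end{equation}
On $L^2(\mu)$, the operator $M$ is unitarily equivalent to the symmetric Hilbert-Schmidt kernel
\begin{equation}\label{Kernel}
\psi(\sigma)^{\frac{q-1}2}\,Q(\sigma-\sigma')\,\psi(\sigma')^{\frac{q-1}2}.
\end{equation}
By \eqref{Qdef}, the Fourier transform of $Q$ is $|\hat h|^2$. This is positive almost everywhere, since $\hat h$ is analytic in a strip. So $M$ is compact and strictly positive. It has a real orthonormal eigenbasis $\varphi_0=1,\varphi_1,\dots$ with eigenvalues $p^{-\Delta_k}$, where the $\Delta_k$ are real and increase to infinity. Each $\varphi_k$ can be chosen even or odd, and each is bounded by appendix~\ref{EXIST}.

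One non-trivial eigenvalue is known exactly. Differentiating \eqref{Fixed} gives $\psi'=q\,Q*(\psi^{q-1}\psi')$, that is,
\begin{equation}\label{Goldstone}
Mt=\frac tq,\qquad t=\frac q2\,\frac{\psi'}{\psi}.
\end{equation}
To see that this is the largest eigenvalue after $1$, insert $f(1+\epsilon\varphi)$ into \eqref{Max}, with $\varphi$ bounded and $\mu(\varphi)=0$. The quadratic form becomes $\Lambda[1+\epsilon^2\mu(\varphi M\varphi)]$. The squared norm becomes $1+(r-1)\epsilon^2\mu(\varphi^2)+O(\epsilon^3)$. Since $f$ is a maximizer and $r-1=1/q$, we get $\mu(\varphi M\varphi)\le\mu(\varphi^2)/q$. We may thus take $\varphi_1\propto t$, and
\begin{equation}
0=\Delta_0<\Delta_1=n\le\Delta_2\le\cdots .
\end{equation}

\subsection{The $N$-point function}

We define $T(z)=\delta/\delta\log J(z)=-\frac12\,\delta/\delta\lambda(z)$. The source used in \cite{Edge} is $J-1$, which gives the same correlators at separated points. Let $\Sigma$ separate $z_1,\dots,z_N\in\mathbb Q_q$. When $\Sigma$ is large, $B_{e_i}$ is a small ball of volume $1/(qP(x_i,z_i))$. Hence
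\begin{equation}\label{Derivative}
\langle T(z_1)\cdots T(z_N)\rangle=\prod_{i=1}^N\Big[-\frac q2P(x_i,z_i)\frac{\partial}{\partial\lambda_{e_i}}\Big]\frac{Z[\lambda]}{Z[0]}\bigg|_{\lambda=0}.
\end{equation}
Each derivative acts on a different factor of $\psi$, so
\begin{equation}\label{Npoint}
\langle T(z_1)\cdots T(z_N)\rangle=\mathbb E\prod_{i=1}^NP(x_i,z_i)\,t(\sigma_{x_i}).
\end{equation}
Enlarging $\Sigma$ by one vertex either leaves all the $x_i$ alone or moves one $x_i$ a step toward $z_i$. In the second case $P$ gains a factor $q$, while integrating over the new vertex gives $1/q$ by \eqref{Goldstone}. So no limit is needed: \eqref{Derivative} and \eqref{Npoint} hold for \emph{every} separating $\Sigma$, including the smallest.

The chain is symmetric under $\sigma\to-\sigma$ and $t$ is odd. Consequently
\begin{equation}
\langle T(z_1)\cdots T(z_N)\rangle=0\qquad\hbox{for all odd $N$ and all $G>0$.}
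\end{equation}
With $\log J$ as the source, \eqref{Symmetry} shows that odd contact terms vanish too. For $N=2$ we obtain
\begin{equation}
\langle T(z_1)T(z_2)\rangle=\frac{C_T}{|z_{12}|^{2n}},\qquad
C_T=\frac{q^2}4\,\frac{\int\psi^{q-1}(\psi')^2}{\int\psi^{q+1}}>0 .
\end{equation}

\subsection{The operator product expansion}

Each eigenfunction defines a boundary operator through
\begin{equation}
\langle\mathcal O_{k_1}(z_1)\cdots\mathcal O_{k_N}(z_N)\rangle=\mathbb E\prod_iP(x_i,z_i)^{\Delta_{k_i}/n}\varphi_{k_i}(\sigma_{x_i}),
\end{equation}
with $T=\sqrt{C_T}\,\mathcal O_1$. The right side is finite, and it is independent of the separating subtree by the argument just given. The invariance of the chain and the transformation law of $P$ show that $\mathcal O_k$ is a primary of dimension $\Delta_k$.

Suppose that $z_1$ and $z_2$ are closer to each other than to any other insertion. We may then take $x_1=x_2$ to be the smallest ball containing both, where $P=|z_{12}|^{-n}$. Expanding $\varphi_j\varphi_k$ in $L^2(\mu)$ yields
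\begin{equation}
\mathcal O_j(z_1)\mathcal O_k(z_2)=\sum_lC_{jkl}\,|z_{12}|^{\Delta_l-\Delta_j-\Delta_k}\,\mathcal O_l(z_2),\qquad
C_{jkl}=\mu(\varphi_j\varphi_k\varphi_l).
\end{equation}
The sum converges inside any correlator because the other insertions are bounded. The coefficients are real and symmetric, and $C_{jk0}=\delta_{jk}$. Crossing symmetry follows from Parseval's identity, $\sum_lC_{ijl}C_{lkm}=\mu(\varphi_i\varphi_j\varphi_k\varphi_m)$. These are the defining properties of a $p$-adic conformal field theory \cite{Melzer,HLM}.

Any four points can be labeled so that the paths from $z_1$ and $z_2$ meet at one end of a segment of length $\ell\ge0$, and those from $z_3$ and $z_4$ meet at the other. Then $p^{-\ell}=|z_{12}z_{34}|/|z_{13}z_{24}|$. Taking $\Sigma$ to be this segment, we find
\begin{equation}\label{FourExact}
\langle T(z_1)T(z_2)T(z_3)T(z_4)\rangle=\frac{\mu(t^2M^\ell t^2)}{|z_{12}z_{34}|^{2n}}
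=\frac{C_T^2}{|z_{12}z_{34}|^{2n}}\sum_kC_{11k}^2\,p^{-\ell\Delta_k}.
\end{equation}

\section{Solutions to the discrete Einstein equations}\label{SOLUTIONS}

\subsection{The general solution}

The relation between $I_{xy}$ and $\sinh(\sigma_x-\sigma_y)$ in \eqref{Kirchhoff} is a quadratic equation, with roots
\begin{equation}\label{General}
\sinh(\sigma_x-\sigma_y)=\frac{2I_{xy}}{1\pm\sqrt{1-4I_{xy}^2}} .
\end{equation}
On any locally finite tree, choose a conserved current $I_{xy}=-I_{yx}\in[-\frac12,\frac12]$. Choose a sign on each edge, taking $+$ where $I_{xy}=0$, and fix $\sigma$ at one vertex. Then \eqref{General} determines $\sigma$, and \eqref{Map} determines the lengths. By section~\ref{CLASSICAL}, this produces every solution of \eqref{Einstein}.

The non-constant solutions of \cite{Edge} are those in which $|\sigma_x-\sigma_y|$ is the same on all edges. Half of the currents at each vertex must then flow inward, which explains why $q$ had to be odd.

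\subsection{The Dirichlet problem}

Call a solution \emph{principal} if \eqref{General} holds with the sign $+$ on every edge. Equivalently, $|\sigma_x-\sigma_y|\le s_*=\log(1+\sqrt2)$. Let $v:[-\frac12,\frac12]\to[-s_*,s_*]$ be the increasing inverse of $V'$, and define
\begin{equation}
R(w)=\sum_{k\ge0}v(w/q^k),\qquad \omega_q=2R(\tfrac12)-v(\tfrac12).
\end{equation}
We will show that \emph{every continuous $\lambda$ with $\osc\lambda=\max\lambda-\min\lambda\le\omega_q$ is the boundary value of exactly one principal solution on $T_q$, and that $\omega_q$ cannot be increased.} Boundary values are meant in the sense of continuous extension.

Extend $v$ to an odd increasing homeomorphism of $\mathbb R$, and consider conserved currents with $\sigma_x-\sigma_y=v(I_{xy})$. On a large ball, assign to each leaf the value of $\lambda$ at some point beyond it. Minimizing a strictly convex, coercive energy gives a solution. It lies between $\min\lambda$ and $\max\lambda$, so a subsequence converges at every vertex as the ball grows.

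Now start from any directed edge $x\to y$, and always continue along the onward edge carrying the largest current. By conservation, the current after $k$ steps is at least $I_{xy}/q^k$. If we always choose the smallest current, it is at most $I_{xy}/q^k$. Summing the drops in $\sigma$ along these two paths and passing to the limit gives
\begin{equation}\label{Greedy}
\min_{B_{xy}}\lambda\le\sigma_x-R(I_{xy})\le\max_{B_{xy}}\lambda .
\end{equation}
Comparing with the same estimate for $y\to x$, we find
\begin{equation}\label{Osc}
|2R(I_{xy})-v(I_{xy})|\le\osc\lambda .
\end{equation}
The function $2R-v$ is odd and strictly increasing. So $\osc\lambda\le\omega_q$ forces $|I_{xy}|\le\frac12$, and we have a principal solution of the original equations.

To check its boundary values, take consecutive outward edges $x\to y\to z$. Since $\sigma_x-R(I_{xy})=\sigma_y-R(I_{xy}/q)$, \eqref{Greedy} bounds $|R(I_{yz})-R(I_{xy}/q)|$ by the oscillation of $\lambda$ on $B_{xy}$. This oscillation tends to zero uniformly at infinity. The upper limit $I_\infty$ of $|I|$ at infinity thus satisfies $R(I_\infty)\le R(I_\infty/q)$. Hence $I_\infty=0$, and \eqref{Greedy} gives $\sigma\to\lambda$.

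For uniqueness, suppose the difference of two principal solutions had a positive maximum. Monotonicity of $v$ and current conservation would make it maximal at all neighboring vertices, and then everywhere. This contradicts its vanishing at infinity. For sharpness, note that the path argument gives \eqref{Greedy} for any principal solution with boundary value $\lambda$. If $\lambda$ is $\omega>0$ on one side of an edge and $0$ on the other, then \eqref{Osc} is an equality on that edge, which requires $\omega\le\omega_q$.

Finally, $V'(s)$ always has the sign of $s$, so \emph{every} solution with boundary value $\lambda$ obeys the maximum principle. If $\osc\lambda\le s_*$, all solutions are therefore principal, and uniqueness is unconditional. The case of constant $\lambda$ was proved in \cite{HSXZ}.

\subsection{The on-shell action}

Let $\lambda$ be small and locally constant. On and beyond an edge $e\in\out\Sigma$, both bounds in \eqref{Greedy} equal $\lambda_e$. The current $w$ through $e$ therefore satisfies $R(w)=\sigma_{x(e)}-\lambda_e$, and it divides equally at each later vertex. The half-tree, including $e$, has action $U(\sigma_{x(e)}-\lambda_e)$, where
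\[
U(R(w))=\sum_{k\ge0}q^kV(v(w/q^k)).
\]
Differentiating in $w$ gives $U'=R^{-1}$. Current conservation inside $\Sigma$ is then a stationarity condition, and
\begin{equation}\label{Scl}
S_{\rm cl}[\lambda]=\crit_\sigma\bigg[\sum_{\langle xy\rangle\in\Sigma}V(\sigma_x-\sigma_y)+\sum_{e\in\out\Sigma}U(\sigma_{x(e)}-\lambda_e)\bigg],
\end{equation}
where the critical point is the one near $\sigma=0$.

The quantity $X=\sinh v(w)$ solves $X=w(1+X^2)$. Lagrange inversion gives $v'(w)=\sum_m\binom{2m+1/2}{m}w^{2m}$, and so
\begin{equation}\label{Rseries}
R'(w)=\sum_{m\ge0}\binom{2m+\frac12}{m}\zeta\big((2m+1)n\big)\,w^{2m}.
\end{equation}
To fourth order,
\begin{equation}\label{Quartic}
V(s)=\frac{s^2}2-\frac5{24}s^4+\cdots,\qquad
U(s)=\frac{q-1}{2q}s^2-\frac{5\beta}{24}s^4+\cdots,\qquad
\beta=\frac{(q-1)^4}{q(q^3-1)} .
\end{equation}

\section{Weak coupling}\label{WEAK}

Appendix~\ref{SMALL} proves that there is a $G_0(q)>0$ below which the vacuum is unique and
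\begin{equation}\label{Converge}
\frac{Z^D_\Sigma[\lambda]}{Z^D_\Sigma[0]}\longrightarrow\frac{Z[\lambda]}{Z[0]}
\end{equation}
for every locally constant $\lambda$, as $\Sigma$ runs through growing concentric balls. Derivatives with respect to the values of $\lambda$ converge as well. It also proves that
\begin{equation}\label{Semiclassical}
\log\frac{Z[\lambda]}{Z[0]}=-\frac{S_{\rm cl}[\lambda]}G+O(1),
\end{equation}
in the sense that each Taylor coefficient in the $\lambda_e$ has an asymptotic expansion in $G$ with this leading term.

By \eqref{Derivative}, every connected tree-level correlator is thus a Taylor coefficient of the finite-dimensional critical value \eqref{Scl}. These coefficients involve only the action of \cite{Edge}, and not our choice of measure.

\subsection{Points meeting at one vertex}

Suppose a single vertex $x$ separates $z_1,\dots,z_N$. We need only the term of $S_{\rm cl}$ linear in each $\lambda_{e_i}$. So we may replace the bracket in \eqref{Scl} by $(q+1)U(\sigma)-\epsilon U'(\sigma)$, with $\epsilon=\sum_i\lambda_{e_i}$. In terms of $w=U'(\sigma)$, stationarity reads $\epsilon=(q+1)wR'(w)$, and the $\epsilon$-derivative of the critical value is $-w$. Lagrange inversion gives
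\begin{equation}
\langle T(z_1)\cdots T(z_N)\rangle_c=\frac1G\Big(-\frac q2\Big)^N\frac{(N-2)!}{(q+1)^{N-1}}\,\Big([w^{N-2}]\,R'(w)^{1-N}\Big)\prod_iP(x,z_i)+O(1),
\end{equation}
where $[w^j]$ extracts a coefficient and $R'$ is the series \eqref{Rseries}. For $N=2$ this says
\[
GC_T\to\frac{q(q-1)}{4(q+1)}=\frac{p^n}4\frac{\zeta(2n)}{\zeta(n)^2},
\]
which is the value obtained in \cite{Edge} by Fourier methods.

\subsection{The four-point function}

Take $\Sigma$ to be the segment used in \eqref{FourExact}. The quadratic part of \eqref{Scl} is stationary at
\begin{equation}\label{Linear}
\sigma_x=\frac1{q+1}\sum_{i=1}^4\lambda_{e_i}\,q^{-{\rm dist}(x,x_i)} .
\end{equation}
There is no cubic vertex, so the quartic part of $S_{\rm cl}$ is obtained by inserting \eqref{Linear} into the quartic terms of \eqref{Quartic}. In units of $5q^{-2\ell}/(q+1)^4$, the contributions to $-\partial_{\lambda_{e_1}}\cdots\partial_{\lambda_{e_4}}S_{\rm cl}$ are:
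\begin{itemize}
\item $(q-1)^4/q^2$ from each of the $\ell$ edges of the segment;
\item $\beta$ from each of the $(q-1)\ell+q-3$ outgoing edges without a source;
\item $-q\beta$ from each of the four edges $e_i$.
\end{itemize}
Adding these and multiplying by $(q/2)^4|z_{12}z_{34}|^{-2n}/G$, we arrive at
\begin{equation}\label{Four}
\langle T(z_1)T(z_2)T(z_3)T(z_4)\rangle_c=\frac5{16G}\,\frac{q^2(q-1)^4}{(q+1)^2(q^2+q+1)}\,
\frac{\ell-\frac{3q}{q^2-1}}{|z_{13}z_{24}|^{2n}}+O(1),
\end{equation}
where $\ell=\log_p|z_{13}z_{24}/z_{12}z_{34}|$. So the boundary theory is interacting, although its odd correlators of $T$ vanish.

\subsection{Anomalous dimensions}

Put $\sigma=\sqrt G\,\xi$. As $G\to0$, $M$ tends to the Gaussian chain $M_0$ in which $\xi'$ has mean $\xi/q$ and variance $1/q$. Its eigenfunctions are Hermite polynomials, with simple eigenvalues $q^{-k}$. Thus $\mathcal O_k$ becomes the normal-ordered power $T^k$, up to normalization.

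By \eqref{Qform} and \eqref{WKB}, the kernel \eqref{Kernel} equals its Gaussian limit times $1+G\mathcal P(\xi,\xi')$, up to $O(G^2)$ in Hilbert-Schmidt norm. Here $\mathcal P$ is an even polynomial of degree four, whose quartic part is
\begin{equation}\label{Pfour}
\frac5{24}\Big[(\xi-\xi')^4+\frac{q-1}2\,\beta\,(\xi^4+\xi'^4)\Big].
\end{equation}
Introduce oscillators with $M_0=q^{-b^\dagger b}$ and $\xi=\alpha(b+b^\dagger)$, where $\alpha^2=q/(q^2-1)$. Moving $M_0$ to the right turns $\xi'$ into $\alpha(qb+b^\dagger/q)$. The relative first-order shift of the $k$th eigenvalue is therefore $G$ times a polynomial in $k$ of degree at most two.

This polynomial vanishes at $k=0$ and $k=1$, because the eigenvalues $1$ and $1/q$ are exact. Its leading coefficient does not depend on operator ordering. Using $\langle k|(Ab+Bb^\dagger)^4|k\rangle=6A^2B^2k^2+O(k)$ in \eqref{Pfour}, we find that it is
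\[
\frac54\,\alpha^4\Big[\frac{(q-1)^4}{q^2}+(q-1)\beta\Big]=\frac54\,\frac{(q-1)^2}{q^2+q+1}.
\]
This proves \eqref{Anomalous}.

As a check, insert \eqref{Anomalous} and the Gaussian value $C_{112}^2=2$ into \eqref{FourExact}. The coefficient of $\ell\,|z_{13}z_{24}|^{-2n}$ is $5GC_T^2(q-1)^2/(q^2+q+1)$ at leading order, in agreement with \eqref{Four}.

\section{Conclusions}\label{CONCLUSIONS}

Edge length dynamics on a tree is a nearest-neighbor theory of one scalar. Classically it is a network of nonlinear resistors. Quantum mechanically it reduces to the single integral equation \eqref{Fixed}. The boundary state breaks the freedom to rescale all lengths, and $T$ is the associated Goldstone operator. This accounts for the features of $T$ noticed in \cite{Edge}: it has the dimension of a stress tensor but transforms as a scalar, and it is odd under an inversion symmetry.

The results at finite $G$ refer to the measure \eqref{Measure}. Other measures have the same tree-level correlators but may break the inversion symmetry in loops. For large $G$ we have constructed the theory from a vacuum, but we have not shown that the vacuum is unique or that the Dirichlet integral converges to it.

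Two extensions seem within reach. On a quotient of $T_q$ with one cycle of length $m$, the same local weights give the partition function ${\rm tr}\,M^m=\sum_kp^{-m\Delta_k}$. However, \eqref{Action} equals the total curvature there only for lengths obeying the ``almost a tree'' condition of \cite{Edge}, and the corrections remain to be understood. Also, a matter term $J_{xy}(\phi_x-\phi_y)^2$ keeps \eqref{Parent} quadratic in $1/a_{xy}$, so the lengths can still be eliminated when scalars are present.

\appendix

\section{Existence and decay of the vacuum}\label{EXIST}

Equation \eqref{Fixed} also governs solitary waves of nonlocal wave equations, where a variational method with bell-shaped functions was used in \cite{ER}. We include a proof because we need compactness as well as existence. Call a function bell-shaped if it is even, non-negative and non-increasing in $|\sigma|$. Convolution preserves this class. The next paragraph applies to any non-zero bell-shaped $Q\in L^1\cap L^\infty$.

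Young's inequality gives $\Lambda\le\|Q\|_{(q+1)/2}$. By Riesz's inequality \cite[Theorem 3.7]{LL}, replacing $f$ by the symmetric decreasing rearrangement of $|f|$ does not decrease the form in \eqref{Max}. Let $f_j$ be any bell-shaped maximizing sequence, and pass to a subsequence converging weakly in $L^r$ to $f$. Then $Q*f_j\to Q*f$ pointwise. The functions $Q*f_j$ are bell-shaped and bounded in $L^r\cap L^\infty$, so
\[
Q*f_j\le C\min\{1,|\sigma|^{-1/r}\}.
\]
The right side is in $L^{q+1}$ because $(q+1)/r=q>1$. By dominated convergence, $Q*f_j\to Q*f$ in $L^{q+1}$, which is the dual of $L^r$. Hence $\int f(Q*f)=\Lambda$. This forces $\|f\|_r=1$, so $f$ is a maximizer and $f_j\to f$ in norm.

We turn to decay. The vacuum is bounded and tends to zero at infinity. If $\varphi\in L^2(\mu)$ satisfies $M\varphi=p^{-\Delta}\varphi$, then $\phi=\psi\varphi$ solves
\begin{equation}\label{Decay}
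\phi=Q*(W\phi),\qquad W=p^{\Delta}\psi^{q-1}.
\end{equation}
It is bounded, since $Q$ and $\psi^q\varphi$ are in $L^2$. Fix $\nu'$ with $\nu/q<\nu'<\nu$. Split $W=W_1+W_2$, where $W_1$ has compact support and $\|W_2\|_\infty\int Q(s)e^{\nu'|s|}ds<1$. The Neumann series for $\phi=Q*(W_2\phi)+Q*(W_1\phi)$ converges in the supremum norm, both with and without the weight $e^{\nu'|\sigma|}$. Thus $\phi=O(e^{-\nu'|\sigma|})$.

The choice $\varphi=1$ gives the same bound for $\psi$, so $W\phi=O(e^{-q\nu'|\sigma|})$. Since $q\nu'>\nu$, \eqref{Decay} improves the bound to $\phi=O(e^{-\nu|\sigma|})$. On the other hand, \eqref{Fixed} and the lower bound on $Q$ give $\psi\ge ce^{-\nu|\sigma|}$ with $c>0$. So $\varphi$ is bounded.

\section{The limit of small Newton constant}\label{SMALL}

We use the variable $\xi=\sigma/\sqrt G$ and the space $\mathcal B=L^1\cap L^\infty$, which is a Banach algebra under pointwise multiplication. Let $Q_G$ and $\psi_G$ be the kernel and a vacuum, normalized as probability densities in $\xi$.

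In the second line of \eqref{Qform}, $\rho$ stays in $[1,\sqrt2]$. The $w$-integral is therefore $\sqrt{\pi G}\,(\rho^{2\nu-1}+O(G))$, with a full expansion that is uniform in $s$ and may be differentiated. Also $V(s)\ge c\min\{s^2,1\}$, and $(\cosh s)^{-\nu}$ is integrable. It follows that $Q_G$ tends in $\mathcal B$, with all derivatives, to the standard Gaussian $Q_0$. In the same way, $h(\sqrt G\xi)\to e^{-\xi^2}$ in $\mathcal B$.

Define
\[
F_G(\phi)=\frac{Q_G*\phi^q}{\int\phi^q}.
\]
Where $\int\phi^q\ne0$, this map and its derivatives converge locally uniformly to those of $F_0$. The map $F_0$ sends a centered Gaussian of variance $\varsigma$ to one of variance $1+\varsigma/q$. Let $\psi_0$ be the fixed Gaussian, of variance $q/(q-1)$.

\paragraph{The vacuum approaches $\psi_0$.}
By Young's inequality, maximizers $f_G$ for $Q_G$ form a maximizing sequence for $Q_0$ as $G\to0$. By appendix~\ref{EXIST}, every subsequence has a further subsequence converging in $L^r$ to a bell-shaped maximizer for $Q_0$. Now we use the sharp Young inequality \cite{BL}, \cite[Theorem 4.2]{LL}: for three exponents in $(1,\infty)$ whose reciprocals sum to $2$, the non-negative extremizers are Gaussian triples, whose widths have fixed ratios and arbitrary overall scale. With exponents $r$, $(q+1)/2$, $r$, this shows that the limit is Gaussian. By its Euler-Lagrange equation it is proportional to $\psi_0^q$.

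Hence $Q_G*f_G$ converges in $L^r\cap L^\infty$. Its $q$th power converges in $L^1$, since $q\ge r$. Therefore $\psi_G=F_G(Q_G*f_G)\to\psi_0$ in $\mathcal B$, with all derivatives.

\paragraph{Stability and uniqueness.}
The derivative of $F_0$ at $\psi_0$ is $\mathcal N\mathcal K$, where
\[
\mathcal K\eta=\frac{q\,Q_0*(\psi_0^{q-1}\eta)}{\int\psi_0^q}=q\,\psi_0M_0(\eta/\psi_0),\qquad
\mathcal N\eta=\eta-\psi_0\int\eta .
\]
Since $\mathcal K\psi_0=q\psi_0$ and $\mathcal N\psi_0=0$, we have $(\mathcal N\mathcal K)^m=\mathcal N\mathcal K^m$. Let $\mathcal H$ be the Hilbert space with squared norm $\int\psi_0^{q-1}\eta^2$. Then $\mathcal B$ embeds continuously in $\mathcal H$, and $\mathcal K:\mathcal H\to\mathcal B$ is bounded by the Cauchy-Schwarz inequality.

On $\mathcal H$, the operator $\mathcal K$ is self-adjoint with eigenvalues $q^{1-k}$, $k\ge0$. The first two eigenvectors are $\psi_0$ and $\psi_0'$. So on $\mathcal B$,
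\[
(\mathcal N\mathcal K)^m=\Pi+O(q^{-m}),\qquad \Pi\eta=\delta(\eta)\,\psi_0',
\]
where $\delta$ is a bounded functional vanishing on even functions. We can therefore fix $m$ and a small ball $\mathcal U$ about $\psi_0$ such that
\begin{equation}\label{Contract}
\|D(F_G^m)(\phi)-\Pi\|\le\tfrac14\qquad\hbox{for $\phi\in\mathcal U$ and small $G$.}
\end{equation}
On even functions in $\mathcal U$, the map $F_G^m$ thus has Lipschitz constant at most $\frac14$. This proves that the vacuum is unique for small $G$. It also gives, uniformly in $G$,
\begin{equation}\label{Residual}
\|\phi-\psi_G\|\le C\,\|F_G(\phi)-\phi\|\qquad\hbox{for even $\phi\in\mathcal U$.}
\end{equation}

\paragraph{Removing the cutoff.}
For any small $\eta$, \eqref{Contract} puts $F_G^m(\psi_G+\eta)$ within $\frac14\|\eta\|$ of $\psi_G+\delta(\eta)\psi_0'$. We know that $\psi_G'\to\psi_0'$ and that $\psi_G''$ is bounded in $\mathcal B$. So if $G$ and $\|\eta\|$ are below fixed thresholds, the latter function is within $\frac14\|\eta\|$ of the translate $\psi_G(\cdot+\delta(\eta))$. Translations are isometries commuting with $F_G$. Every $m$ steps therefore halve the distance to a translate of $\psi_G$, and the successive shifts are summable. It follows that any orbit entering a fixed neighborhood of $\psi_0$ converges to a translate of $\psi_G$.

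The $F_0$-orbit of $e^{-\xi^2}$ enters this neighborhood after finitely many steps. By continuity, so does the $F_G$-orbit of $h$ for small $G$. Fix a ball $\Sigma_0$ that resolves $\lambda$. For the ball with $j$ more layers, the left side of \eqref{Converge} equals
\[
Z_{\Sigma_0}[\lambda;F_G^jh]\big/Z_{\Sigma_0}[0;F_G^jh].
\]
The integral \eqref{Zphi} is continuous in $\phi\in\mathcal B$ and unchanged when $\phi$ is translated. This proves \eqref{Converge}. Derivatives in $\lambda$ converge too, since they can be placed on the last factor of $Q_G$ in $F_G^jh$.

\paragraph{The semiclassical expansion.}
For small $\sigma$, the definition of $U$ gives
\[
U(\sigma)=\min_y\,[V(\sigma-y)+qU(y)],
\]
where $y$ ranges over a small interval about $0$. The minimum is non-degenerate and lies at $y(\sigma)=\sigma/q+O(\sigma^3)$. Try $\phi=\chi A\,e^{-U/G}$, where $\chi$ is an even cutoff equal to $1$ near $0$ and $A=\sum A_{jk}G^j\sigma^{2k}$. Laplace's method gives, near $\sigma=0$,
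\[
Q_G*\phi^q\sim e^{-U(\sigma)/G}\Big[E(\sigma)A(y(\sigma))^q+\sum_{j\ge1}G^j(D_jA^q)(y(\sigma))\Big].
\]
Here $E$ is positive and even, and $D_j$ is a parity-preserving differential operator of order at most $2j$. Away from $\sigma=0$, both $\phi$ and $Q_G*\phi^q$ are exponentially small in $\mathcal B$.

Equate the bracket to $A$. The lowest order gives $E(0)A_{00}^{q-1}=1$, and we take the positive root. Every other order expresses $(1-q^{1-2k})A_{jk}$ through coefficients $A_{j'k'}$ that come earlier in lexicographic order and have $j'+k'\le j+k$. Since $q^{1-2k}\ne1$, all these equations can be solved. Truncating at $j+k<K$ leaves a residual $O((G+\sigma^2)^K)e^{-U/G}$, which is $O(G^K)$ in $\mathcal B$. After normalization $\phi$ is even and tends to $\psi_0$, so \eqref{Residual} yields
\begin{equation}\label{WKB}
\psi_G=\frac{\chi A\,e^{-U/G}}{\int d\xi\,\chi A\,e^{-U/G}}+O(G^K)\qquad\hbox{for every $K$.}
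\end{equation}
The fractional powers in \eqref{Kernel} are controlled by the inequality $\|\sqrt{\phi_1}-\sqrt{\phi_2}\|_2^2\le\|\phi_1-\phi_2\|_1$.

Finally, write each boundary factor in $Z$ as $F_G(\psi_G)$, so that $\lambda$-derivatives fall on $Q_G$ and cost only a factor $G^{-1/2}$ each. By \eqref{WKB}, any Taylor coefficient of $Z[\lambda]/Z[0]$ then agrees to arbitrarily high order with that of a ratio of finite-dimensional Laplace integrals. Their phase is
\[
\sum_{\langle xy\rangle\in\Sigma}V(\sigma_x-\sigma_y)+\sum_{e\in\out\Sigma}\big[V(\sigma_{x(e)}-\lambda_e-y_e)+qU(y_e)\big].
\]
At $\lambda=0$ the phase has a non-degenerate zero at the origin, and it is bounded away from zero outside any neighborhood of the origin. The amplitude is integrable. For small $\lambda$, the minimum value of the phase is \eqref{Scl}. Laplace's method with parameters now gives \eqref{Semiclassical}.

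\end{document}
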